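# A Calabi–Yau algebra of polynomial growth that is not noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a prime graded Calabi–Yau algebra of dimension 4 that has Gelfand–Kirillov dimension 6 and is neither left nor right noetherian. It has two vertices, five arrows and six cubic relations, and it is defined over $\mathbb Q$. This answers negatively the question whether graded twisted Calabi–Yau algebras of finite GK dimension must be noetherian. The tensor square of the algebra is not even coherent. One of its corners is a connected graded Artin–Schelter Gorenstein domain of GK dimension 6 that is not noetherian.

## 1. Introduction

Let $\Bbbk$ be a field. Graded algebras are $\mathbb N$-graded with finite-dimensional components, and $A$ is *connected* if $A_0=\Bbbk$.

An algebra $A$ is *twisted Calabi–Yau of dimension $d$* if it has a finite resolution by finitely generated projective bimodules, and $\operatorname{Ext}^i_{A^e}(A,A^e)$ is zero for $i\ne d$ and an invertible bimodule for $i=d$. It is *Calabi–Yau* if this bimodule is $A$. For graded algebras with $A_0$ separable, twisted Calabi–Yau is equivalent to generalized Artin–Schelter (AS) regular [RR1, Theorem 5.15]. For connected algebras it is the regularity of [AS] without the growth condition.

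A basic expectation in the subject is that regularity and polynomial growth together force good ring-theoretic behaviour.

**Question** (see [Ro], and the introductions of [RR1, RR2]). *Must a graded twisted Calabi–Yau algebra of finite GK dimension be noetherian?*

The question arises whenever new regular algebras are built from old ones. Zhang and Zhang proved that double Ore extensions preserve regularity, but could not show that they preserve the noetherian property [ZZ]. Wu and Zhu proved that graded Takeuchi smash products preserve regularity, and they assume that the product is noetherian when computing its Nakayama automorphism [WZ].

### Previous results

- For connected algebras the answer is yes in dimension at most 3, by Artin–Tate–Van den Bergh [ATV] and Stephenson [St].
- For general graded algebras the answer is yes in dimension at most 2, by Reyes–Rogalski [RR1, Theorem 6.6]. In dimension 3 it is known for particular families, most recently those of Gaddis–Keeler [GK].
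- For quivers with arrows of degree one, a finite GK dimension equals the global dimension in dimension 2, and in dimension 3 under further hypotheses [RR2].
- Without the growth condition, even coherence fails, by Gélinas [Ge].
- Without the Gorenstein condition, there are non-noetherian graded domains of finite global dimension and finite GK dimension; see [YZ, Proposition 7.6] and [RS].

### New results

We show that the answer is no. Let $Q$ be the quiver with vertices $0,1$, arrows $a,b:0\to1$, and arrows $y_1,y_2,y_3:1\to0$. Paths are composed from left to right, and arrows have degree one.

**Theorem A.** *Suppose $\Bbbk$ is not algebraic over a finite field. There is a quotient $\Lambda$ of $\Bbbk Q$ by six cubic relations with the following properties.*

1. *$\Lambda$ is Calabi–Yau of dimension 4 and has global dimension 4.*
2. *$\operatorname{GKdim}\Lambda=6$. The matrix Hilbert series of $\Lambda$ is*
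$$\frac1{(1-z^2)^6}\begin{pmatrix}1+z^6&2z-3z^3+3z^5\\ 3z-3z^3+2z^5&1+z^6\end{pmatrix}.$$
3. *$\Lambda$ is prime.*
4. *$\Lambda$ is neither left nor right noetherian.*

In characteristic zero one may take the relations
$$\begin{aligned}
by_1a&=4\,ay_1b, &\qquad y_1(a+4b)y_2&=2\,y_2(a-b)y_1,\\
by_2a&=9\,ay_2b, & y_2(a+36b)y_3&=2\,y_3(9a-b)y_2,\\
36\,by_3a&=ay_3b, & 2\,y_3(a+b)y_1&=y_1(a-4b)y_3 .
\end{aligned}\tag{1}$$

Tensor products of Calabi–Yau algebras are Calabi–Yau, as one sees by tensoring the bimodule resolutions. So for $m\ge1$ the algebra $\Lambda^{\otimes m}[x_1,\dots,x_n]$ is Calabi–Yau of dimension $4m+n$ and has GK dimension $6m+n$. It maps onto $\Lambda$ and hence is not noetherian. Thus there are counterexamples in every dimension $d\ge4$, and a finite GK dimension can exceed the global dimension by an arbitrarily large amount.

**Theorem B.** *The Calabi–Yau algebra $\Lambda\otimes\Lambda$, of GK dimension 12, is not right coherent in either the graded or the ungraded sense.*

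**Theorem C.** *The corner $\Gamma=e_0\Lambda e_0$, with degrees halved, is a connected graded domain with 6 generators, 15 quadratic relations and Hilbert series $(1+z^3)/(1-z)^6$. It is neither left nor right noetherian. It is AS Gorenstein of dimension 4: on each side it has graded injective dimension 4, and $\operatorname{Ext}^i_\Gamma(\Bbbk,\Gamma)$ is zero for $i\neq4$ and one-dimensional for $i=4$.*

The original conjecture for *connected* AS regular algebras is not settled here, since $\Lambda_0=\Bbbk\times\Bbbk$ and $\Gamma$ has infinite global dimension. See Section 8.

### The idea

Start with a quantum affine 3-space whose parameter is a nonconstant rational function $f/g$ on $\mathbb P^1$. Ordinarily regularity is lost at the zeros of $f$ and $g$. We let the three variables move the base $\mathbb P^1$, as in a smash product, through a group $\mathbb Z^2$ acting freely on those zeros. At any given point, a commutation relation then degenerates in only three positions modulo $\mathbb Z(1,1,1)$. A sorting argument shows that the Koszul complex remains exact. Taking sections against $\mathcal O\oplus\mathcal O(1)$ gives $\Lambda$.

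The use of twisted section rings follows Artin–Van den Bergh [AV], and especially the work of Rogalski–Sierra [RS] on deformations of the non-Gorenstein example in [YZ]. The bundle $\mathcal O\oplus\mathcal O(1)$ is Beilinson's tilting bundle. The form of the self-dual complex in Section 5 comes from Ginzburg [Gi] and Van den Bergh [V1]. The proofs use only the cohomology of line bundles on $\mathbb P^1$ and elementary homological algebra.

## 2. The construction

Subscripts $1,2,3$ are read modulo 3. A triple $(i,j,k)$ is *cyclic* if $j=i+1$ and $k=i+2$. Put
$$W=\Bbbk a\oplus\Bbbk b,\qquad C=\Bbbk[a,b],\qquad X=\operatorname{Proj}C=\mathbb P^1 .$$

Choose commuting $\sigma_1,\sigma_2,\sigma_3\in SL(W)$ with $\sigma_1\sigma_2\sigma_3=1$, and nonzero $f,g\in W$, satisfying:

> **(G)** The linear forms $\sigma_1^m\sigma_2^nf$ and $\sigma_1^m\sigma_2^ng$, for $(m,n)\in\mathbb Z^2$, are pairwise non-proportional.

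We call these forms the *translates* of $f$ and $g$. Such data exist, because $\Bbbk^\times$ contains multiplicatively independent elements $q_1,q_2,c$. Put $q_3=(q_1q_2)^{-1}$ and take
$$\sigma_i(a)=q_ia,\quad \sigma_i(b)=q_i^{-1}b,\quad f=a+b,\quad g=a+cb.$$
In characteristic zero, $(q_1,q_2,c)=(2,3,-1)$ also satisfies (G), and it gives the relations (1).

Define $f_i$ and $g_i$ by
$$f_1=f,\quad f_{i+1}=\sigma_i^{-1}f_i,\qquad g_1=g,\quad g_{i-1}=\sigma_i^{-1}g_i.\tag{2}$$
This is consistent because $\sigma_1\sigma_2\sigma_3=1$.

**Definition.** Let $\Lambda=\Bbbk Q/(s_1,s_2,s_3,r_1,r_2,r_3)$, where for cyclic $(i,j,k)$
$$\begin{aligned}s_k&=a\,y_k\,\sigma_k^{-1}(b)-b\,y_k\,\sigma_k^{-1}(a)=\sigma_k(a)\,y_k\,b-\sigma_k(b)\,y_k\,a,\\ r_k&=y_i\,f_j\,y_j-y_j\,g_i\,y_i .\end{aligned}\tag{3}$$
The two expressions for $s_k$ agree because $\omega=a\otimes b-b\otimes a$ is $SL(W)$-invariant.

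Let $K=\bigoplus_{n\in\mathbb Z}K_n$ be the localization of $C$ at all nonzero homogeneous elements. The $\sigma_i$ act on $K$.

**Lemma 2.1.** *There is an iterated Ore extension $T$ of $K$ in variables $t_1,t_2,t_3$, which is a domain, such that $t_i\varphi=\sigma_i(\varphi)t_i$ for $\varphi\in K$ and, for cyclic $(i,j,k)$,*
$$t_if_jt_j=t_jg_it_i,\qquad f_it_it_j=g_jt_jt_i,\qquad t_it_jf_k=t_jt_ig_k.\tag{4}$$

*Proof.* By (2), the three equations in (4) are the same equation. Put $T_1=K[t_1;\sigma_1]$. Extend $\sigma_2$ to an automorphism $\tau_2$ of $T_1$ by $t_1\mapsto(f_1/g_2)t_1$, and put $T_2=T_1[t_2;\tau_2]$.

Extend $\sigma_3$ by $\tau_3(t_1)=(g_1/f_3)t_1$ and $\tau_3(t_2)=(f_2/g_3)t_2$. This respects the commutation rules with $K$, since the $\sigma_i$ commute. It respects the remaining relation of $T_2$ because
$$\tau_3(f_1t_1t_2)=f_3\,\frac{g_1}{f_3}\,\frac{f_1}{g_1}\,t_1t_2=f_1t_1t_2,\qquad
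\tau_3(g_2t_2t_1)=g_3\,\frac{f_2}{g_3}\,\frac{g_2}{f_2}\,t_2t_1=g_2t_2t_1 .$$
So $\tau_3$ is an automorphism of $T_2$, and we take $T=T_2[t_3;\tau_3]$. ∎

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\mathbb Z^3$, and put $\mathbf 1=(1,1,1)$. Write $|\lambda|=\sum\lambda_i$ and $\sigma^\lambda=\prod\sigma_i^{\lambda_i}$.

A *word of content $\lambda$* is a product of the letters $t_i$ in which $t_i$ occurs $\lambda_i$ times. The ring $T$ is graded by $\mathbb N^3\times\mathbb Z$, with $T_{\lambda,n}=wK_n=K_nw$ for any word $w$ of content $\lambda$. If $w$ has content $\mu$ and $(i,j,k)$ is cyclic, then (4) gives
$$t_it_jw\cdot\sigma^{-\mu}(f_k)=t_jt_iw\cdot\sigma^{-\mu}(g_k).\tag{5}$$

## 3. An exact complex on the projective line

Regard $\mathcal O(n)$ as a subsheaf of the constant sheaf $K_n$ on $X$. For $\lambda\in\mathbb N^3$ and $m\in\mathbb Z$ define
$$\mathcal A_\lambda(m)=\sum_{w\text{ of content }\lambda}w\cdot\mathcal O(|\lambda|+m)\ \subseteq\ T_{\lambda,|\lambda|+m},$$
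with $\mathcal O_X$ acting on the right. This is a line bundle, it is the $m$-th twist of $\mathcal A_\lambda=\mathcal A_\lambda(0)$, and
$$\deg\mathcal A_\lambda(m)\ge|\lambda|+m,\qquad \mathcal A_0(m)=\mathcal O(m).\tag{6}$$
Put $\mathcal A_\lambda=0$ for $\lambda\notin\mathbb N^3$.

Left multiplication by $t_i$ is an $\mathcal O_X$-linear map $\mathcal A_\lambda(m)\to\mathcal A_{\lambda+\varepsilon_i}(m-1)$. Left multiplication by $\ell\in W$ is the map $\mathcal A_\lambda(m)\to\mathcal A_\lambda(m+1)$ given by the section $\sigma^{-\lambda}(\ell)$ of $\mathcal O(1)$.

Let $\mathbf t=(t_1,t_2,t_3)$. Let $D$ be the $3\times3$ matrix with zero diagonal and
$$D_{ik}=f_jt_j=t_jf_k,\qquad D_{jk}=-g_it_i=-t_ig_k\qquad\text{for cyclic }(i,j,k).$$
For cyclic $(i,j,k)$ we have
$$(\mathbf tD)_k=t_if_jt_j-t_jg_it_i=0,\qquad (D\mathbf t^{\mathsf T})_i=t_jf_kt_k-t_kg_jt_j=0.$$
So left multiplication defines a complex
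$$0\to\mathcal A_{\lambda-\mathbf 1}(2)\xrightarrow{\ \mathbf t^{\mathsf T}}\bigoplus_k\mathcal A_{\lambda-\mathbf 1+\varepsilon_k}(1)\xrightarrow{\ D\ }\bigoplus_i\mathcal A_{\lambda-\varepsilon_i}(1)\xrightarrow{\ \mathbf t\ }\mathcal A_\lambda\to0 .\tag{7}$$

**Proposition 3.1.** *The complex (7) is exact for every nonzero $\lambda\in\mathbb N^3$.*

*Proof.* We check exactness on the stalks at a closed point $p$.

**Step 1: heights.** We find integers $c_1,c_2,c_3$, distinct modulo 3, such that the functions $h_i(\mu)=3\mu_i+c_i$ have the following property. For every cyclic $(i,j,k)$ and every $\mu\in\mathbb Z^3$,
$$\begin{aligned}\sigma^{-\mu}f_k\text{ vanishes at }p&\ \Longrightarrow\ h_i(\mu)>h_j(\mu),\\ \sigma^{-\mu}g_k\text{ vanishes at }p&\ \Longrightarrow\ h_j(\mu)>h_i(\mu).\end{aligned}\tag{8}$$
These conditions depend only on $\mu$ modulo $\mathbb Z\mathbf 1$. Write $h=(h_1,h_2,h_3)$. By (G), exactly one of the following cases occurs.

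* No translate of $f$ or $g$ vanishes at $p$. Then any choice works.
* Some $\sigma^{-\nu}f_3$ vanishes at $p$. By (2) and (G), the only pairs $(k,\mu)$ to consider are
$$(3,\nu),\quad(1,\nu-\varepsilon_3),\quad(2,\nu-\varepsilon_1-\varepsilon_3),$$
all in the first line of (8). Take $h(\mu)=3(\mu-\nu)+(1,0,2)$. Its three values are $(1,0,2)$, $(1,0,-1)$, $(-2,0,-1)$. They satisfy $h_1>h_2$, $h_2>h_3$, $h_3>h_1$ respectively, as required.
* Some $\sigma^{-\nu}g_3$ vanishes at $p$. The pairs are
$$(3,\nu),\quad(2,\nu-\varepsilon_3),\quad(1,\nu-\varepsilon_2-\varepsilon_3),$$
all in the second line of (8). Take $h(\mu)=3(\mu-\nu)+(0,1,2)$. Its three values are $(0,1,2)$, $(0,1,-1)$, $(0,-2,-1)$. They satisfy $h_2>h_1$, $h_1>h_3$, $h_3>h_2$ respectively, as required.

**Step 2: a generator of each stalk.** Let $w$ have content $\mu$, and let $l\neq l'$ be indices. By (5) and (8),
$$h_l(\mu)>h_{l'}(\mu)\ \Longrightarrow\ t_{l'}t_lw\in t_lt_{l'}w\cdot\mathcal O_{X,p}.\tag{9}$$

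In any word, give the $n$-th occurrence of $t_i$ from the right the height $3n+c_i$. The heights of the letters are distinct, and each letter keeps its height when two adjacent different letters are exchanged. There is a unique word $w_\lambda$ of content $\lambda$ whose heights decrease from left to right.

Any other word of content $\lambda$ has two adjacent letters in increasing order of height, and these letters are necessarily different. By (9), the word is an $\mathcal O_{X,p}$-multiple of the word obtained by exchanging them. Sorting in this way, we conclude that
$$\mathcal A_\lambda(m)_p=w_\lambda\cdot\mathcal O(|\lambda|+m)_p .\tag{10}$$

**Step 3: cancellation.** The nonzero summands of (7) are indexed by the subsets $J$ of $I=\{i:\lambda_i>0\}$. The $J$-summand is a twist of $\mathcal A_{\lambda-\varepsilon_J}$, where $\varepsilon_J=\sum_{i\in J}\varepsilon_i$.

Choose $l\in I$ with $h_l(\lambda)$ largest. Let $J\subseteq I\setminus\{l\}$ and put $\mu=\lambda-\varepsilon_J-\varepsilon_l$. By the choice of $l$, we have $w_{\lambda-\varepsilon_J}=t_lw_\mu$. We claim that the component of the differential from $J\cup\{l\}$ to $J$ is an isomorphism at $p$.

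If $|J|$ is 0 or 2, this component is left multiplication by $t_l$, and the claim follows from (10).

If $|J|=1$, write $J\cup\{l\}=\{i,j\}$ with $(i,j,k)$ cyclic. Note that $h_i(\mu)-h_j(\mu)=h_i(\lambda)-h_j(\lambda)$. If $l=j$, the component $D_{ik}$ sends $w_\mu$ to $t_jw_\mu\,\sigma^{-\mu}(f_k)$. If $l=i$, the component $D_{jk}$ sends $w_\mu$ to $-t_iw_\mu\,\sigma^{-\mu}(g_k)$. In each case (8) shows that the linear form does not vanish at $p$. This proves the claim.

The summands with $l\notin J$ form a subcomplex. Within this subcomplex, the $(J\cup\{l\})$-summand maps only to the $J$-summand. So the stalk of (7) is the mapping cone of an isomorphism of complexes, and it is exact. ∎

## 4. The algebra as a ring of sections

Put $H(m)=\bigoplus_\lambda H^0(X,\mathcal A_\lambda(m))\subseteq T$. Then $W\subseteq H(1)$ and $t_i\in H(-1)$.

We have $H(m)H(n)\subseteq H(m+n)$. Indeed, let $u$ and $u'$ be global sections of $\mathcal A_\lambda(m)$ and $\mathcal A_\mu(n)$, and let $p\in X$. Write $u'=\sum w'\varphi_{w'}$ with each $\varphi_{w'}$ regular at $p$. Using the stalk at the appropriate translate of $p$, write $u=\sum w\psi_w$ with each $\sigma^{-\mu}(\psi_w)$ regular at $p$. Then $uu'=\sum ww'\sigma^{-\mu}(\psi_w)\varphi_{w'}$ lies in $\mathcal A_{\lambda+\mu}(m+n)_p$.

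We therefore have a ring
$$\Lambda'=\begin{pmatrix}H(0)&H(1)\\H(-1)&H(0)\end{pmatrix}\subseteq M_2(T),$$
with rows and columns indexed by $0,1$. Give $W$ and the $t_i$ degree one. Then $\Lambda'$ is $\mathbb N$-graded with $\Lambda'_0=\Bbbk\times\Bbbk$. It is also $\mathbb N^3$-graded by content.

Define $\pi:\Bbbk Q\to\Lambda'$ by $e_\alpha\mapsto E_{\alpha\alpha}$, $a\mapsto aE_{01}$, $b\mapsto bE_{01}$ and $y_i\mapsto t_iE_{10}$. It kills $s_k$, whose image has entry $(ab-ba)t_k$. It kills $r_k$ by (4).

The row vectors $P(m)=(H(m),H(m+1))$ form a right $\Lambda'$-module. The indecomposable graded projectives, up to shift, are
$$P_0=e_0\Lambda'=P(0),\qquad P_1=e_1\Lambda'=P(-1).$$
Let $S_0,S_1$ be their one-dimensional quotients in degree zero.

**Proposition 4.1.** *Put $V=(b,-a)^{\mathsf T}\mathbf t$ and $U=\mathbf t^{\mathsf T}(-b,a)$. The following sequences are exact:*
$$0\to P_0\xrightarrow{\mathbf t^{\mathsf T}}P_1^3\xrightarrow{D}P_1^3\xrightarrow{V}P_1^2\xrightarrow{(a,b)}P_0\to S_0\to0,\tag{11}$$
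$$0\to P_1\xrightarrow{(a,b)^{\mathsf T}}P_0^2\xrightarrow{U}P_0^3\xrightarrow{D}P_0^3\xrightarrow{\mathbf t}P_1\to S_1\to0.\tag{12}$$
*From right to left, the projective terms are generated in degrees $0,1,3,5,6$.*

*Proof.* Twist (7) by $0$, $-1$ and $-2$. For $\lambda\ne0$, every nonzero summand has degree at least $-1$ by (6). So its $H^1$ vanishes, and the sequences stay exact on global sections. For $\lambda=0$, only the last term occurs, and it is $\mathcal O$, $\mathcal O(-1)$ or $\mathcal O(-2)$. Summing over $\lambda$ gives exact sequences
$$0\to P(1)\to P(0)^3\to P(0)^3\to P(-1)\to S_1\to0,\tag{13}$$
$$0\to P(0)\to P(-1)^3\to P(-1)^3\to P(-2)\to0 .\tag{14}$$

Since $\sigma^{-\lambda}a,\sigma^{-\lambda}b$ is a basis of $W$, left multiplication by $a$ and $b$ gives exact Euler sequences
$$0\to\mathcal A_\lambda(m-1)\to\mathcal A_\lambda(m)^2\to\mathcal A_\lambda(m+1)\to0.$$
For $m\geq-1$ they stay exact on global sections, except when $(\lambda,m)=(0,-1)$, where there is a cokernel $\Bbbk$. Hence we have exact sequences
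$$0\to P(-1)\xrightarrow{(a,b)^{\mathsf T}}P(0)^2\xrightarrow{(-b,a)}P(1)\to0,\tag{15}$$
$$0\to P(-2)\xrightarrow{(b,-a)^{\mathsf T}}P(-1)^2\xrightarrow{(a,b)}P(0)\to S_0\to0 .\tag{16}$$
Splice (14) with (16), and (15) with (13). ∎

For each of the six relations $\rho$, write $\rho=\sum_xx\,(x^{-1}\rho)=\sum_x(\rho x^{-1})\,x$ in $\Bbbk Q$, where $x$ runs over the arrows. By (3), the middle matrices above are the images under $\pi$ of the following:
$$\begin{aligned}&\text{in (11):}\quad V=(x^{-1}s_k)_{x,k},&&D=(r_iy_k^{-1})_{i,k};\\ &\text{in (12):}\quad D=(y_i^{-1}r_k)_{i,k},&&U=(s_kx^{-1})_{k,x}.\end{aligned}\tag{17}$$
Here $x\in\{a,b\}$, and $i,k$ range independently over $1,2,3$.

**Corollary 4.2.** *The map $\pi$ induces an isomorphism $\Lambda\cong\Lambda'$.*

*Proof.* By (11) and (12), the images of the arrows generate $\Lambda'_{\ge1}$ as a right ideal. So $\pi$ is onto.

We show by induction on degree that $\ker\pi$ lies in the ideal of the six relations. Let $\zeta=\sum_xx\zeta_x\in\ker\pi$ be homogeneous. By exactness and (17), there are homogeneous $v_\rho\in\Bbbk Q$ such that each $\zeta_x-\sum_\rho(x^{-1}\rho)v_\rho$ lies in $\ker\pi$. These elements have smaller degree, so they lie in the ideal. Hence so do $\zeta-\sum_\rho\rho v_\rho$ and $\zeta$. ∎

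From now on we identify $\Lambda$ with $\Lambda'$.

**Proof of Theorem A(2) and (3).** By Proposition 4.1, the matrix Hilbert series $\big(\sum_n\dim(e_\alpha\Lambda_ne_\beta)z^n\big)_{\alpha,\beta}$ is the inverse of
$$\begin{pmatrix}1+z^6&-2z+3z^3-3z^5\\-3z+3z^3-2z^5&1+z^6\end{pmatrix}.$$
The determinant of this matrix is $(1-z^2)^6$, which gives the stated formula. Each numerator there equals 2 at $z=1$, so $\operatorname{GKdim}\Lambda=6$.

The ring $\Lambda$ is prime because $T$ is a domain and all four spaces $e_\alpha\Lambda e_\beta$ are nonzero. ∎

## 5. The Calabi–Yau property

**Lemma 5.1.** *The element $\sum_ks_kr_k$ is zero modulo cyclic rotation of closed paths.*

*Proof.* Define $\theta_i\in SL(W)$ by $\theta_1=1$ and $\theta_{i+1}=\sigma_i^{-1}\theta_i$, so that $f_i=\theta_if$. Define a linear map from $W^{\otimes3}$ to closed paths modulo rotation by
$$\Phi(v_1\otimes v_2\otimes v_3)=(\theta_1v_1)\,y_1\,(\theta_2v_2)\,y_2\,(\theta_3v_3)\,y_3 .$$

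Let $(i,j,k)$ be cyclic. The two $W$-factors of $s_k$ form the tensor
$$(1\otimes\sigma_k^{-1})\omega=(\theta_k\otimes\theta_{k+1})\omega.$$
So $s_ky_if_jy_j$ is the image under $\Phi$ of the tensor with $\omega$ in positions $(k,i)$ and $f$ in position $j$. The sum of these three tensors is the antisymmetrization of $a\otimes b\otimes f$. It vanishes because $\dim W=2$.

The three terms $s_ky_jg_iy_i$ sum to zero by the same argument. One uses $\theta'_1=1$ and $\theta'_{i-1}=\sigma_i^{-1}\theta'_i$, so that $g_i=\theta_i'g$, together with the map
$$\Phi'(v_1\otimes v_2\otimes v_3)=(\theta'_3v_3)\,y_3\,(\theta'_2v_2)\,y_2\,(\theta'_1v_1)\,y_1.\qquad∎$$

For a symbol $\xi$ from vertex $\alpha$ to vertex $\beta$, let $\Lambda[\xi]\Lambda$ be the projective bimodule $\Lambda e_\alpha\otimes e_\beta\Lambda$ with generator $[\xi]$. Its dual under $(-)^\vee=\operatorname{Hom}_{\Lambda^e}(-,\Lambda^e)$ is $\Lambda[\xi^*]\Lambda$, where $\xi^*$ goes from $\beta$ to $\alpha$. The dual of a map $[\xi]\mapsto\sum u[\eta]v$ is $[\eta^*]\mapsto\sum v[\xi^*]u$.

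Let $B_0,\dots,B_4$ be the projective bimodules on the symbols
$$[e_\alpha],\qquad[x],\qquad[\rho],\qquad[x^*],\qquad[e_\alpha^*],$$
of degrees $0,1,3,5,6$ respectively. Here $\alpha$, $x$ and $\rho$ run over the vertices, arrows and relations.

Put $\bar s_k=r_k$ and $\bar r_k=s_k$, so that $\bar\rho$ runs opposite to $\rho$. Write $\sum_{uxv\in\rho}$ for the sum over factorizations $uxv$ of the paths in $\rho$, weighted by the coefficients of those paths. Define
$$\begin{aligned}
d_1[x]&=x[e_\beta]-[e_\alpha]x\quad\text{for }x:\alpha\to\beta,\\
d_2[\rho]&=\sum_x\sum_{uxv\in\rho}u[x]v,\\
d_3[x^*]&=\sum_\rho\sum_{uxv\in\rho}v[\bar\rho]u,\\
d_4[e_\alpha^*]&=\sum_{x\text{ ends at }\alpha}[x^*]x-\sum_{x\text{ starts at }\alpha}x[x^*].
\end{aligned}$$
Identify $B_2^\vee$ with $B_2$ by $[\rho^*]=[\bar\rho]$. Since $\rho\mapsto\bar\rho$ is an involution,
$$B_n^\vee=B_{4-n},\qquad d_n^\vee=d_{5-n}.\tag{18}$$

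**Proposition 5.2.** *$B_\bullet$ is a projective bimodule resolution of $\Lambda$.*

*Proof.* The sum $d_1d_2[\rho]$ telescopes to $\rho[e_\beta]-[e_\alpha]\rho=0$. By (18), also $d_3d_4=0$.

To see that $d_2d_3=0$, fix an arrow $x$. To a closed path assign an element of $B_1$ as follows. For each ordered pair of distinct positions in the path, the first of which carries $x$, rotate the path to start at the first position. It then has the form $x\,u\,x'\,v$, with $x'$ in the second position. Add up the resulting elements $u[x']v$.

This assignment is invariant under rotation, so by Lemma 5.1 it sends $\sum_ks_kr_k$ to zero. The pairs of positions lying both in $s_k$ contribute zero, because $r_k$ occurs as a factor and vanishes in $\Lambda$. The same holds for pairs lying both in $r_k$. The remaining pairs contribute
$$\sum_\rho\ \sum_{uxv\in\rho}\ \sum_{x'}\ \sum_{u'x'v'\in\bar\rho}vu'[x']v'u=d_2d_3[x^*].$$
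Thus $B_\bullet$ is a complex.

The augmented complex $B_\bullet\to\Lambda\to0$ is a bounded complex of graded projective left modules whose gradings are bounded below. After applying $\Lambda_0\otimes_\Lambda-$, its differentials become
$$[x]\mapsto-[e_\alpha]x,\qquad[\rho]\mapsto\sum_x[x]\,(x^{-1}\rho),$$
$$[x^*]\mapsto\sum_\rho[\bar\rho]\,(\rho x^{-1}),\qquad[e_\alpha^*]\mapsto\sum_{x\text{ ends at }\alpha}[x^*]x .$$
By (17) this is, up to one sign, the direct sum of (11) and (12), so it is exact.

If the augmented complex had a lowest nonzero homology module $M$, then $\Lambda_0\otimes_\Lambda M$ would be the homology of the reduced complex in the same position, hence zero. This contradicts the graded Nakayama lemma. ∎

**Proof of Theorem A(1).** By Proposition 5.2 and (18), $\operatorname{Ext}^i_{\Lambda^e}(\Lambda,\Lambda^e)$ is zero for $i\ne4$, and is the bimodule $\Lambda$, up to shift, for $i=4$. The resolution bounds the left and right global dimensions by 4. Tensoring it with $\Lambda_0$ on either side gives a minimal resolution of $\Lambda_0$ of length 4, so equality holds. ∎

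Self-duality also shows that $\operatorname{Hom}_\Lambda(S_\alpha\otimes_\Lambda B_\bullet,\Lambda)$ is the projective resolution of the simple left module at $\alpha$. Hence
$$\operatorname{Ext}^i_\Lambda(S_\alpha,e_\beta\Lambda)=\begin{cases}\Bbbk&\text{if }i=4\text{ and }\alpha=\beta,\\0&\text{otherwise,}\end{cases}\tag{19}$$
and likewise for left modules.

## 6. Failure of the noetherian property

**Proof of Theorem A(4).** Put
$$u_n=(gy_1)^ngy_2\in e_0\Lambda e_0\subseteq T.$$
We show that $u_n\notin\sum_{m<n}u_m\Lambda$ for every $n$.

Let $p$ be the zero of $f_3$. In $T$ we have $u_n=t_1^nt_2\,\varphi_n$, where $\varphi_n$ is a product of translates of $g$. By (G), $\varphi_n$ does not vanish at $p$.

Suppose that $u_n=\sum_{m<n}u_mv_m$. We may assume that $v_m$ lies in $e_0\Lambda e_0$ and has content $(n-m)\varepsilon_1$. Then $v_m\in t_1^{n-m}C$, so $u_mv_m\in t_1^mt_2t_1^{n-m}C$. Repeated use of (5) gives
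$$t_1^mt_2t_1^{n-m}=t_1^nt_2\prod_{d=0}^{n-m-1}\sigma_1^{-d}(f_3/g_3).$$
Every factor of the product is regular at $p$, and the factor with $d=0$ vanishes there. Hence $\varphi_n$ vanishes at $p$, a contradiction. So $\Lambda$ is not right noetherian.

For the left side, put $u'_n=fy_2(fy_1)^n=\psi_n\,t_2t_1^n$. Here $\psi_n$ is a product of translates of $f$, so it does not vanish at the zero of $g_2$. For $m<n$, the left multiples of $u_m'$ with the content of $u_n'$ lie in
$$C\,t_1^{n-m}t_2t_1^m=C\prod_{d=0}^{n-m-1}\sigma_1^{d}(g_2/f_1)\cdot t_2t_1^n .$$
All these coefficients vanish at the zero of $g_2$. Therefore $u_n'\notin\sum_{m<n}\Lambda u_m'$. ∎

**Proof of Theorem C.** Write $e=e_0$. The ring $\Gamma=H(0)\subseteq T$ is a domain. The algebra $e\,\Bbbk Q\,e$ is free on the six paths $ay_i,by_i$. The kernel of its map to $\Gamma$ is generated by the fifteen elements $s_ky_i$, $ar_k$, $br_k$. The Hilbert series comes from Theorem A(2). The elements $u_n,u'_n$ lie in $\Gamma$, so $\Gamma$ is not noetherian on either side.

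For the Gorenstein property we work with graded modules and graded Hom. Let $E^\bullet$ be the minimal graded injective resolution of $e\Lambda$. It has length at most 4. By minimality and (19), $\operatorname{Hom}_\Lambda(S_1,E^n)=0$ for all $n$.

A graded module $M$ with $Me=0$ is killed by all arrows, so it is a direct sum of shifts of $S_1$. Hence the exact functor $\operatorname{Hom}_\Lambda(-,E^n)$ kills every such module. We use this twice.

First, an injection $Y\to Y'$ of graded $\Gamma$-modules induces a map $Y\otimes_\Gamma e\Lambda\to Y'\otimes_\Gamma e\Lambda$ whose kernel is killed by $e$. So the functor
$$\operatorname{Hom}_\Gamma(-,E^ne)=\operatorname{Hom}_\Lambda(-\otimes_\Gamma e\Lambda,E^n)$$
is exact. Thus $E^\bullet e$ is a graded injective resolution of $\Gamma$ of length at most 4.

Second, the surjection $S_0e\otimes_\Gamma e\Lambda\to S_0$ has kernel killed by $e$. Since $S_0e=\Bbbk$, we get $\operatorname{Hom}_\Gamma(\Bbbk,E^\bullet e)=\operatorname{Hom}_\Lambda(S_0,E^\bullet)$. Therefore
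$$\operatorname{Ext}^i_\Gamma(\Bbbk,\Gamma)=\operatorname{Ext}^i_\Lambda(S_0,e\Lambda),$$
and (19) gives the result. The same argument applies on the left. ∎

## 7. Failure of coherence

**Proof of Theorem B.** We exhibit a graded map between finitely presented right $\Lambda\otimes\Lambda$-modules whose kernel is not finitely generated.

Put
$$N(m)=P(m)/t_1P(m+1),\qquad N=\bigoplus_{m\ge-1}N(m).$$
Since $Wt_1=t_1W$, left multiplication makes $N$ a $(C,\Lambda)$-bimodule, with $WN(m)\subseteq N(m+1)$. The modules $N(-1)$ and $N(0)$ are finitely presented over $\Lambda$; for $N(0)$ this uses (15). Let $Z$ be the kernel of
$$\delta=f\otimes g-g\otimes f:\ N(-1)\otimes N(-1)\longrightarrow N(0)\otimes N(0).$$
It is graded by pairs of contents $(\lambda,\lambda')$.

**The components of $N$ that we need.** For $\lambda=n\varepsilon_2$ nothing is factored out. So $N_\lambda$ is the direct sum of two $C$-submodules of $Ct_2^n$, one for each entry of the row vector.

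For $\lambda=\varepsilon_1+n\varepsilon_2$, the words of content $\lambda$ are
$$t_2^dt_1t_2^{n-d}=\prod_{\nu=0}^{d-1}\sigma_2^\nu(f_1/g_2)\cdot t_1t_2^n,\qquad0\le d\le n.$$
Put $\ell_n=\sigma_2^{n-1}g_2$ and $\gamma_n=\ell_1\cdots\ell_n$, with $\gamma_0=1$. The numerators above are coprime to $\gamma_n$ by (G). It follows that
$$H^0(\mathcal A_\lambda(m))=\gamma_n^{-1}C_{2n+1+m}\,t_1t_2^n,\qquad t_1H^0(\mathcal A_{n\varepsilon_2}(m+1))=C_{n+1+m}\,t_1t_2^n .$$
So $N_\lambda$ is the direct sum of two $C$-submodules of $\gamma_n^{-1}C/C$. In particular, $\gamma_n$ kills it.

In both cases $f$ acts injectively on $N_\lambda$.

**Claim.** *$Z_{\lambda,\lambda'}=0$ if $\lambda=n\varepsilon_2$ and $\lambda'$ has either of the two forms above.*

Take an element of $Z_{\lambda,\lambda'}$ and look at one entry of the row vector in the first factor. It has the form $\sum_{\nu=0}^df^\nu g^{d-\nu}t_2^n\otimes\eta_\nu$. Applying $\delta$ and comparing coefficients gives $f\eta_0=0$ and $f\eta_\nu=g\eta_{\nu-1}$ for $1\le\nu\le d$. Since $f$ acts injectively, all the $\eta_\nu$ vanish. This proves the claim.

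**Infinitely many generators.** For $n\ge1$, let $\xi_n\in N(-1)$ be the class of $(\ell_n^{-1}f^{n+1}t_1t_2^n,\ 0)$. By (G),
$$\ell_n\xi_n=0,\qquad\gamma_{n-1}\xi_n\ne0 .$$
The operator $\delta$ is a scalar multiple of $f\otimes\ell_n-\ell_n\otimes f$, so $\xi_n\otimes\xi_n\in Z$.

Suppose $Z$ has finitely many homogeneous generators. Choose $n$ larger than all coordinates of their contents. Only generators with $\lambda,\lambda'\le\varepsilon_1+n\varepsilon_2$, coordinatewise, can contribute to $\xi_n\otimes\xi_n$. By the claim, these have $\lambda=\varepsilon_1+n'\varepsilon_2$ with $n'<n$. They are therefore killed by $\gamma_{n-1}\otimes1$, and so is the right submodule they generate. But $(\gamma_{n-1}\xi_n)\otimes\xi_n\neq0$, a contradiction. ∎

## 8. Scope of the result

**$\mathbb Z$-algebras.** Unroll $\Lambda$ by putting $A_{mn}=e_m\Lambda_{n-m}e_n$ for $m,n\in\mathbb Z$, with vertices read modulo 2. Then $A_{mm}=\Bbbk$, and products of composable nonzero elements are nonzero. By Theorem A and (19), $A$ is a connected AS regular $\mathbb Z$-algebra of dimension 4 and polynomial growth, in the sense of [V2]. By Section 6 it is not noetherian. So the $\mathbb Z$-algebra form of the noetherian conjecture is false as well.

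**Connected graded algebras.** The example makes real use of its two vertices. The module $e_0\Lambda/a\Lambda$ is the cokernel of an injection between indecomposable projectives. By Theorem A(2) its Hilbert series is $(1+z)/(1-z^2)^3$, so its GK dimension is 3. Over a connected graded domain with rational Hilbert series, the corresponding cokernel lowers the order of the pole at $z=1$ by exactly one.

The corner $\Gamma$ is not regular either. Its Hilbert series is not the reciprocal of a polynomial, whereas that of a connected AS regular algebra is [RR2].

The Question therefore remains open for connected algebras, in dimension 3, and over fields algebraic over a finite field.
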